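# Canonical local heights and Berkovich skeleta for arbitrary reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jong and Shokrieh proved that, for split semi-abelian reduction, the correction term in Néron's local height formula is a tropical theta function. We remove the hypothesis on the reduction. A third term appears, which we bound optimally in terms of Chai's base change conductor $c(A)$. For a principal polarization it lies between $0$ and $c(A)$. This holds in every dimension and characteristic, including wild ramification and imperfect residue fields. We also compute the term in the tame case, and show that it vanishes for all divisors exactly when the reduction is semi-abelian.

## 1. Introduction

### 1.1. Notation

Let $R$ be a complete discrete valuation ring with fraction field $F$ and arbitrary residue field $k$. Normalize $v=-\log|\cdot|$ by $v(F^\times)=\mathbb Z$, and extend it to $\bar F$.

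Let $A/F$ be an abelian variety of dimension $g\ge1$. Let $\mathcal N$ be its Néron model, $\Phi$ the group of geometric components of the special fibre, and $\mathrm{sp}\colon A(F)\to\Phi$ the specialization map.

Let $L$ be a rigidified ample line bundle and $s\neq0$ a global section with divisor $D$. The canonical metric gives the canonical local height $\lambda_s=-\log\|s\|_L$. Write $\overline D$ for the flat closure of $D$ in $\mathcal N$. For $x\in A(F)\setminus|D|$, write $\mathbf i(x,D)$ for the intersection multiplicity of $\overline D$ with the section $x$.

The analytification of $A$ over the completion of $\bar F$ has a canonical skeleton $\Sigma$ and a retraction $\tau\colon A^{\rm an}\to\Sigma$. Put $\theta_s=\lambda_s|_\Sigma$. By [dJS, Prop. 3.6], this is the normalized tropicalized theta function $\|f_{\rm trop}\|$.

Choose a finite separable extension $F'/F$ over which $A$ has split semi-abelian reduction. Let $R'$ be its valuation ring, $\varpi$ a uniformizer, $e$ the ramification index, and $\mathcal N'$ the Néron model of $A_{F'}$. There is a canonical homomorphism $h\colon\mathcal N_{R'}\to\mathcal N'$. Chai's *base change conductor* [Ch] is
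$$c(A)=v(\det\operatorname{Lie}h)\in\mathbb Q_{\ge0}.$$
It is independent of $F'$, and it vanishes exactly when $A$ has semi-abelian reduction.

### 1.2. Previously known results

* For every $A$, Néron [Ne] proved that $\lambda_s(x)-\mathbf i(x,D)$ depends only on $\mathrm{sp}(x)$. Moret-Bailly [MB, III.1] expressed this difference through cubical extensions. It lies in $\frac1{2N}\mathbb Z$ if $N\Phi=0$.
* For **split semi-abelian reduction**, de Jong and Shokrieh [dJS, Theorem A], extending work of Turner, Hindry and Werner, proved
$$\lambda_s(x)=\mathbf i(x,D)+\theta_s(\tau x).\tag{1}$$
* For other reduction types, there are Tate's formulas for elliptic curves [Si, Ch. VI]. There are also results for Jacobians in terms of models of the curve, such as those of Müller and Stoll in genus two [MS].

I know of no result that compares the two sides of (1) quantitatively for general $A$. This account is from memory, as I could not search the literature.

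### 1.3. New results

Let $d(L)$ be the least positive integer killing the group scheme $\ker(\varphi_L\colon A\to A^t)$. For a polarization of type $(d_1\mid\dots\mid d_g)$ it equals $d_g$.

For a real $\mu>0$, say that $D$ has *level at most $\mu$* if there are an isogeny $\alpha\colon A_1\to A_{\bar F}$ and a principal polarization $\Theta$ on $A_1$ such that $\mu\Theta-\alpha^*D$ is nef.

**Theorem 1.** *Let $A/F$ be any abelian variety. There is a function $\delta_D\colon\Phi\to\mathbb Q$, depending only on $D$, with the following properties.*

**(a) Formula.** *For all $x\in A(F)\setminus|D|$,*
$$\lambda_s(x)=\mathbf i(x,D)+\theta_s(\tau x)+\delta_D(\mathrm{sp}\,x).$$

**(b) Bound.** *We have*
$$\boxed{\,0\le\delta_D\le d(L)\,c(A).\,}$$
*More generally, $\delta_D\le\mu\,c(A)$ whenever $D$ has level at most $\mu$.*

**(c) Optimality.** *For every $F$, every $g$ and every type $(d_1\mid\dots\mid d_g)$, there is a pair $(A,D)$ of that type with $\delta_D(0)=d(L)c(A)>0$.*

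**(d) Converse.** *The function $\delta_D$ vanishes for all ample effective $D$ if and only if $A$ has semi-abelian reduction, split or not.*

**(e) Tame case.** *Suppose that $k$ is algebraically closed and $F'/F$ is tame. Let $x\in A(F)$. Choose formal coordinates $t_1,\dots,t_g$ on $\mathcal N'$, centred at the section $x$, that are eigenvectors for $\operatorname{Gal}(F'/F)$. Take $\varpi^e\in F$, and define $j_i\in[0,1)\cap\frac1e\mathbb Z$ by requiring that $t_i$ and $\varpi^{ej_i}$ have the same character. If $\sum b_\alpha t^\alpha$ is a local equation of the flat closure of $D_{F'}$, then*
$$\delta_D(\mathrm{sp}\,x)=\min_\alpha\Big\{v(b_\alpha)+\sum_i\alpha_ij_i\Big\},\qquad c(A)=\sum_i j_i .$$

The case $c(A)=0$ recovers (1). By the results of Néron and Moret-Bailly, the sum of the last two terms in (a) lies in $\frac1{2N}\mathbb Z$. Thus both parts of [dJS, Theorem A] extend.

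Part (a) alone follows formally from (1) by base change. The main new assertion is (b), whose constant does not depend on $g$, $e$, $\Phi$ or the characteristic. It rests on the following result about log canonical thresholds.

**Theorem 2.** *Suppose that $A$ has semi-abelian reduction and $D$ has level at most $\mu$. Then, in every characteristic,*
$$\operatorname{lct}(\mathcal N_{\bar k},\overline D_{\bar k})\ge1/\mu .$$

Section 6 gives two applications: an extension of Tate's formula to all principally polarized abelian varieties, and a global height formula without any semistability hypothesis.

### 1.4. Sources of the ideas

For theta and pluri-theta divisors on complex abelian varieties, the threshold bound is due to Kollár [Ko] and Ein–Lazarsfeld [EL]. Hacon [Ha] treated abelian varieties in characteristic $p$. Alexeev [Al] treated degenerations of principally polarized pairs in characteristic zero.

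The passage from Theorem 2 to Theorem 1(b) is a form of inversion of adjunction. Ma, Schwede, Tucker, Waldron and Witaszek have proved related mixed-characteristic results by perfectoid methods. Our argument is elementary. It combines Greenberg's digit coordinates, the dimension count behind the motivic change of variables formula (Kontsevich, Denef–Loeser, Sebag), and a degeneration in the spirit of [Mus].

## 2. The function $\delta_D$

We use the following standard fact [BLR, §7.4]. If $A$ has semi-abelian reduction, then the base change of its Néron model to a finite extension is an open subgroup of the new Néron model.

Enlarge $F'$ so that the components of the special fibre of $\mathcal N_{R'}$ are geometrically connected, and identify them with the elements of $\Phi$. Let $\overline D'$ be the flat closure of $D_{F'}$ in $\mathcal N'$. The effective Cartier divisors $h^*\overline D'$ and $\overline D_{R'}$ agree on the generic fibre, and the second is flat. Hence
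$$h^*\overline D'=\overline D_{R'}+\sum_{V\in\Phi}n_VV,\qquad n_V\in\mathbb Z_{\ge0}.\tag{2}$$
Define
$$\delta_D(V)=n_V/e .$$
By the fact above, this is independent of $F'$. It is nonnegative, and it is defined and additive for all effective divisors.

**Proof of (a).** Let $\mathbf i'$ denote intersection multiplicity on $\mathcal N'$. Formula (1) over $F'$, rescaled to our valuation, reads
$$\lambda_s(x)=\tfrac1e\,\mathbf i'(x,D_{F'})+\theta_s(\tau x).$$
Pulling back (2) along $x$ gives $\mathbf i'(x,D_{F'})=e\,\mathbf i(x,D)+n_{\mathrm{sp}\,x}$. Substituting proves (a). ∎

**Proof of (c).** First let $A=E$ be an elliptic curve and $D=(O)$. Let $t$ and $y$ be local equations of the zero sections of $\mathcal N'$ and $\mathcal N$. By (2), $h^*t=\varpi^{n_0}y\cdot(\text{unit})$. Differentiating at $y=0$ gives
$$\delta_{(O)}(0)=c(E).\tag{3}$$

Néron models commute with products. So for $A=\prod E_i$ and $D=\sum d_i\,\mathrm{pr}_i^*(O)$,
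$$\delta_D(0)=\sum d_i\,c(E_i),\qquad c(A)=\sum c(E_i),\qquad d(L)=d_g.$$
Take $E_1,\dots,E_{g-1}$ with good reduction and $E_g$ with additive reduction. For $E_g$, any nonsingular Weierstrass equation with all $v(a_i)>0$ and $v(a_6)=1$ will do. ∎

**Proof of (d).** If the reduction is semi-abelian, then $h$ is an open immersion, so all $n_V$ vanish.

Otherwise $\mathcal N^0_{\bar k}$ contains a smooth connected unipotent subgroup of positive dimension. The map $h$ kills this subgroup, because $\mathcal N'^0_{\bar k}$ is semi-abelian. So the generic point of the identity component of the special fibre maps to a point $\eta\in\mathcal N'$ of codimension at least two.

Choose an element of the maximal ideal of $\mathcal O_{\mathcal N',\eta}$ that is not divisible by $\varpi$. A component of its divisor through $\eta$ is horizontal, hence is the closure of a prime divisor $D_1\subset A_{F'}$. Choose an ample effective divisor $D$ on $A$ containing the image of $D_1$. Then $\eta\in\overline D'$, so $\delta_D(0)>0$. ∎

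**Proof of (e).** The cyclic group $\Gamma=\operatorname{Gal}(F'/F)$ acts on the completed local ring of $\mathcal N'$ at the reduction of $x$. It preserves the ideal $I$ of the section. Since $e$ is invertible and $R$ contains the $e$-th roots of unity, $I$ is a sum of eigenspaces. So coordinates $t_i$ as in the statement exist.

Equivariance of $h$ gives
$$h^*t_i=\varpi^{ej_i}y_i,$$
where $y_i$ lies in the completed local ring of $\mathcal N$ and vanishes on $x$.

Edixhoven's theorem [Ed, §4] states that $\mathcal N=(\operatorname{Res}_{R'/R}\mathcal N')^\Gamma$. Hence the tangent module of $\mathcal N$ along $x$ consists of the $\Gamma$-equivariant $R'$-linear maps $I/I^2\to R'$. These are the maps sending each $t_i$ into $\varpi^{ej_i}R$. Thus the $dy_i$ form a basis of the cotangent module, and the $y_i$ are formal coordinates.

It follows that $c(A)=\sum j_i$. Moreover, $n_{\mathrm{sp}\,x}$ is the exponent of the largest power of $\varpi$ dividing
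$$\sum_\alpha b_\alpha\,\varpi^{e\sum\alpha_ij_i}\,y^\alpha\in R'[[y]].$$
This is the stated formula. ∎

It remains to prove Theorem 2 and the upper bound in (b).

## 3. Singularities of divisors on semi-abelian varieties

In this section $k$ is algebraically closed.

### 3.1. Thresholds and jets

Let $Z$ be an effective divisor on a smooth variety $W$ of dimension $g$. For a prime divisor $E$ on a normal variety $W'$ with a birational morphism to $W$, put $\operatorname{ld}(E)=1+\operatorname{ord}_EK_{W'/W}$. Define
$$\operatorname{lct}(W,Z)=\inf_E\frac{\operatorname{ld}(E)}{\operatorname{ord}_EZ}.$$
If $W$ is disconnected, take the minimum over its components.

Let $J_n(Z)$ be the scheme of $k[\epsilon]/(\epsilon^n)$-valued points of $Z$. We use the following theorem, due to Mustață [Mus] in characteristic zero and to Zhu [Zh] in positive characteristic:
$$\operatorname{lct}(W,Z)=g-\sup_{n\ge1}\frac{\dim J_n(Z)}n.\tag{4}$$

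In characteristic $p$, for $q=p^r$, let $\mathfrak m^{[q]}$ denote the ideal generated by the $q$-th powers of the elements of $\mathfrak m$. The next lemma is the argument of Hara and Watanabe [HW].

**Lemma 3.** *Suppose that $\operatorname{char}k=p$. If at every closed point $P$ a local equation $f$ of $Z$ satisfies $f^a\notin\mathfrak m_P^{[q]}$, then $\operatorname{lct}(W,Z)\ge a/q$.*

*Proof.* Given $E$, choose a closed point $P$ in its centre and local parameters $t_1,\dots,t_g$ at $P$. Put $\omega=dt_1\wedge\dots\wedge dt_g$. Write
$$f^a=\sum_{0\le\alpha_i<q}u_\alpha^q\,t^\alpha,\qquad u_\alpha\in\mathcal O_{W,P}.$$
By hypothesis, some $u_\beta$ is a unit. The $r$-th iterate $C$ of the Cartier operator on rational top forms satisfies
$$C\Big(f^a\prod_it_i^{\,q-1-\beta_i}\,\omega\Big)=u_\beta\,\omega.$$

The operator $C$ preserves regularity at smooth points and satisfies $C(u^q\eta)=uC(\eta)$. Computing on $W'$ therefore gives $\operatorname{ord}_EC(\eta)\ge\lfloor\operatorname{ord}_E(\eta)/q\rfloor$. Hence
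$$q\,(1+\operatorname{ord}_EC(\eta))\ge1+\operatorname{ord}_E\eta .$$
For the form above, this yields $q\operatorname{ld}(E)\ge a\operatorname{ord}_EZ+\operatorname{ld}(E)$. ∎

### 3.2. Abelian varieties

**Lemma 4.** *Let $M$ define a principal polarization on an abelian variety $B$ in characteristic $p$. Let $M_1$ be algebraically equivalent to $M^n$, with $0<n<q$. Then no nonzero section of $M_1$ lies in $\mathfrak m_P^{[q]}M_1$ at any closed point $P$.*

*Proof.* We may assume $\dim B>0$. Let $\mathrm{Fr}\colon B\to B'=B^{(q)}$ be the relative Frobenius and put $P'=\mathrm{Fr}(P)$. The fibre over $P'$ is defined by $\mathfrak m_P^{[q]}$. The bundle $M'=M^{(q)}$ is principal, and $\mathrm{Fr}^*M'\cong M^q$.

Since $\mathrm{Fr}$ is an isogeny, the vector bundle $\mathrm{Fr}_*\mathcal O_B$ is isomorphic to all its translates. By the theorem of Miyanishi and Mukai [Muk, §4], such a bundle is a successive extension of line bundles $Q_i\in\operatorname{Pic}^0(B')$.

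Each $M'\otimes Q_i$ has a unique effective divisor $\Theta_i$. Choose $b\in B'(k)$ with $P'+b\notin\bigcup\Theta_i$, and let $N$ be the pullback of $M'$ under translation by $b$. Then $H^0(B',\mathcal I_{P'}\otimes N\otimes Q_i)=0$ for all $i$. By induction along the filtration,
$$H^0(B',\mathcal I_{P'}\otimes N\otimes\mathrm{Fr}_*\mathcal O_B)=0.$$
By the projection formula, no nonzero section of $\mathrm{Fr}^*N$ lies in $\mathfrak m_P^{[q]}\,\mathrm{Fr}^*N$.

The bundle $\mathrm{Fr}^*N\otimes M_1^{-1}$ is algebraically equivalent to $M^{q-n}$. It is ample, so it has a nonzero section $\sigma'$. If a nonzero section $\sigma$ of $M_1$ lay in $\mathfrak m_P^{[q]}M_1$, then $\sigma\sigma'$ would contradict the preceding paragraph. ∎

### 3.3. Semi-abelian varieties

Let $1\to T\to G\xrightarrow{\rho}B\to0$ be a semi-abelian variety, and let $X$ be the character lattice of $T$. Then $\rho_*\mathcal O_G=\bigoplus_{u\in X}P_u$ with $P_u\in\operatorname{Pic}^0(B)$.

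**Definition.** A divisor $Z$ on $G$ has *theta type $n$* if it is the divisor of a nonzero section
$$\sigma=\sum_{u\in S}\sigma_u\in H^0(G,\rho^*M^n)=\bigoplus_{u\in X}H^0(B,M^n\otimes P_u),$$
where $M$ is a principal polarization on $B$, the set $S$ is finite, and some inner product on $X_{\mathbb R}$ satisfies
$$(u-u',w)\le n\,(w,w)\qquad\text{for all }u,u'\in S,\ w\in X.\tag{5}$$

The section $\sigma^a$ is supported on the $a$-fold sum $S+\dots+S$. So if $Z$ has theta type $n$, then $aZ$ has theta type $an$.

**Proposition 5.** *Let $Z$ have theta type $n$.*

1. *If $\operatorname{char}k=p$ and $q>n$ is a power of $p$, then at every closed point $P$ a local equation of $Z$ lies outside $\mathfrak m_P^{[q]}$.*
2. *In every characteristic, $\operatorname{lct}(G,Z)\ge1/n$.*

*Proof.* (1) Near $b=\rho(P)$, trivialize $M$ and the torsor $G$ so that $P=(b,1)$. Then $\sigma=\sum\sigma_u\chi^u$. Since $(\chi^u-1)^q=\chi^{qu}-1$,
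$$\mathcal O_{G,P}/\mathfrak m_P^{[q]}=(\mathcal O_{B,b}/\mathfrak m_b^{[q]})\otimes_kk[X/qX].$$

The elements of $S$ are distinct modulo $qX$. Indeed, if $u-u'=qw$, then (5) gives $q(w,w)\le n(w,w)$, so $w=0$. Thus $\sigma$ can vanish in the displayed ring only if every $\sigma_u$ lies in $\mathfrak m_b^{[q]}$. Lemma 4 excludes this.

(2) In characteristic $p$, apply part (1) to $aZ$ with $a=\lfloor(q-1)/n\rfloor$. Lemma 3 gives $\operatorname{lct}(G,Z)\ge a/q$. Now let $q\to\infty$.

In characteristic zero, fix $j\ge1$. Spread out $G\to B$, $M$ and the $\sigma_u$ over a finitely generated subring $\Lambda\subset k$. After localizing $\Lambda$, the bundle $M$ is principal and $\sigma$ is nonzero on every geometric fibre. Condition (5) is unchanged, so every geometric fibre of $Z$ has theta type $n$.

The relative jet scheme $J_j(Z/\Lambda)$ is of finite type and commutes with base change. After localizing again, all its fibres have dimension $\dim J_j(Z)$. Closed points of $\operatorname{Spec}\Lambda$ have positive characteristic, so (4) gives $\dim J_j(Z)\le j(g-1/n)$, where $g=\dim G$. As $j$ was arbitrary, (4) gives the claim. ∎

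## 4. Proof of Theorem 2

**Lemma 6.** *Suppose that $A$ has split semi-abelian reduction and $L=L_0^n$, with $L_0$ a principal polarization. Then the restriction of $\overline D_{\bar k}$ to $\mathcal N^0_{\bar k}$ has theta type $n$.*

*Proof.* We recall the required facts on uniformization from [BL] and [FRSS]; they are collected in [dJS, §§2 and 4].

The formal completion of $\mathcal N^0$ is that of a Raynaud extension
$$1\to\mathcal T\to\mathcal E\xrightarrow{\rho}\mathcal B\to0 .$$
Let $X$ be the character lattice of $\mathcal T$, and let $Y\subset\operatorname{Hom}(X,\mathbb Z)$ be the period lattice. The bundle $L_0$ gives a principal polarization $\mathcal M$ on $\mathcal B$ and an isomorphism $\psi\colon Y\to X$. The form $\langle\psi\gamma,\gamma'\rangle$ on $Y$ is symmetric and positive definite.

The pullback of $s$ to the uniformization is a section of $\rho^*\mathcal M^n$ with Fourier expansion
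$$\vartheta=\sum_{u\in X}a_u,\qquad a_u\in H^0(\mathcal B_F,\mathcal M^n\otimes P_u).$$
Let $v(a_u)$ be the order of $a_u$ along the special fibre of $\mathcal B$. Then $v(a_u)\to\infty$. The tropicalization
$$\vartheta_{\rm trop}(\nu)=\min_u\{v(a_u)+\langle u,\nu\rangle\}$$
satisfies, for some linear form $l$ on $Y$,
$$\vartheta_{\rm trop}(\gamma)=\vartheta_{\rm trop}(0)-\tfrac n2\langle\psi\gamma,\gamma\rangle-l(\gamma)\qquad(\gamma\in Y).\tag{6}$$

Scale $s$ so that $\vartheta_{\rm trop}(0)=0$, and put $S=\{u:v(a_u)=0\}$. Then $\vartheta$ is a section on the formal completion of $\mathcal N^0$, with nonzero reduction $\sigma=\sum_{u\in S}\bar a_u$. Its zero scheme is therefore flat, and it has the same generic fibre as the formal completion of $\overline D\cap\mathcal N^0$. A flat closed formal subscheme is determined by its generic fibre. So $\overline D$ restricts to $\operatorname{div}\sigma$ on $\mathcal N^0_k$.

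Let $u,u'\in S$ and $\gamma\in Y$. By (6) and the definition of $\vartheta_{\rm trop}$,
$$-n\langle\psi\gamma,\gamma\rangle=\vartheta_{\rm trop}(\gamma)+\vartheta_{\rm trop}(-\gamma)\le\langle u',\gamma\rangle-\langle u,\gamma\rangle .$$
This is (5) for the inner product $(u,w)=\langle u,\psi^{-1}w\rangle$. ∎

**Proof of Theorem 2.** We treat one geometric component at a time. By the fact recalled in §2, we may pass to finite extensions of $F$. After such an extension the component contains the reduction of a rational point. Translation preserves the numerical class of $D$, so we may assume that the component is $G=\mathcal N^0_{\bar k}$. Let $Z$ be the restriction of $\overline D$ to $G$.

Choose $\alpha\colon A_1\to A_{\bar F}$ and $\Theta$ as in the definition of level. Choose positive integers $n,a$ with $n/a>\mu$. Then $n\Theta-a\alpha^*D$ is ample, so it is linearly equivalent to an effective divisor. Hence there is $D_1\in|n\Theta|$ with $D_1\ge a\alpha^*D$. After a finite extension, these data are defined over $F$ and $A_1$ has split semi-abelian reduction.

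Let $G_1$ be the identity component of the geometric special fibre of the Néron model of $A_1$. Let $Z_1\subset G_1$ be the reduction of $D_1$. By Lemma 6, it has theta type $n$.

The induced map $\bar\alpha\colon G_1\to G$ is an isogeny. Indeed, $\alpha$ is invertible up to multiplication by a nonzero integer, and such a multiplication is an isogeny on any semi-abelian variety. So the pullback of $\overline D$ has no vertical component on the identity component of the Néron model of $A_1$. Consequently
$$a\,\bar\alpha^*Z\le Z_1.\tag{7}$$

If $\operatorname{char}k=0$, then $\bar\alpha$ is étale and surjective. By (4), (7) and Proposition 5(2),
$$\operatorname{lct}(G,Z)=\operatorname{lct}(G_1,\bar\alpha^*Z)\ge a/n.$$

If $\operatorname{char}k=p$, take $q>n$ and put $b=\lfloor(q-1)/n\rfloor$. Let $f$ be a local equation of $Z$ at a closed point $P$, and choose $P_1\in G_1$ above $P$. If $f^{ab}\in\mathfrak m_P^{[q]}$, then by (7) a local equation of $bZ_1$ lies in $\mathfrak m_{P_1}^{[q]}$. This contradicts Proposition 5(1), since $bZ_1$ has theta type $bn<q$. Lemma 3 now gives $\operatorname{lct}(G,Z)\ge ab/q$. Letting $q\to\infty$ gives $\operatorname{lct}(G,Z)\ge a/n$.

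In both cases, let $n/a$ decrease to $\mu$. ∎

## 5. From the special fibre to the valuation ring

In this section $O$ is a complete discrete valuation ring, of equal or mixed characteristic, with uniformizer $\varpi$ and algebraically closed residue field $k$.

**Proposition 7.** *Let $h\colon\mathcal X\to\mathcal X'$ be a morphism of smooth separated $O$-schemes of finite type and relative dimension $g$. Suppose that $h$ is an isomorphism on generic fibres, and that its Jacobian determinant is locally $\varpi^c$ times a unit. Let $\mathcal D$ be a relative effective Cartier divisor on $\mathcal X'$ with*
$$\operatorname{lct}(\mathcal X'_k,\mathcal D_k)\ge\ell>0.$$
*If $h^*\mathcal D\ge nV$ for a component $V$ of $\mathcal X_k$, then $\ell n\le c$.*

We will bound from both sides the dimension of the set of solutions modulo $\varpi^n$ of a local equation of $\mathcal D$. In mixed characteristic this set is not a jet scheme, because addition involves carries. The next lemma shows that the carries have lower weight.

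### 5.1. Digits

Let $[\cdot]\colon k\to O$ be the Teichmüller section if $\operatorname{char}k=p$, and the inclusion of a coefficient field if $\operatorname{char}k=0$. Fix $N\ge1$. For $x=(x_{ij})\in k^{g(N-1)}$, put
$$t(x)=\Big(\sum_{j=1}^{N-1}[x_{ij}]\varpi^j\Big)_{1\le i\le g}.$$
This identifies $k^{g(N-1)}$ with $(\varpi O/\varpi^NO)^g$ as a set.

Give the variable $X_{ij}$ weight $j$. Put $\mathcal P=k[X_{ij}]$ if $\operatorname{char}k=0$, and $\mathcal P=k[X_{ij}^{1/p^\infty}]$ if $\operatorname{char}k=p$. For $f\in O[[t_1,\dots,t_g]]$, expand
$$f\Big(\sum_jX_{1j}\epsilon^j,\dots,\sum_jX_{gj}\epsilon^j\Big)=\sum_{m\ge0}b_m\epsilon^m .$$
Each $b_m\in O[X_{ij}]$ is homogeneous of weight $m$. Write $\bar b_m$ for its reduction modulo $\varpi$.

**Lemma 8.** *There are $\beta_m\in\mathcal P$ such that*
$$f(t(x))=\sum_{m\ge0}[\beta_m(x)]\,\varpi^m\qquad\text{for all }x,$$
*and $\beta_m-\bar b_m$ involves only monomials of weight at most $m-1$.*

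*Proof.* Let $\mathcal R$ be the $\varpi$-adic completion of $O[X_{ij}]$, respectively of $O[X_{ij}^{1/p^\infty}]$. Then $\mathcal R/\varpi=\mathcal P$. Let $\mathcal R_{\le m}$ be the closed submodule of series involving only monomials of weight at most $m$. If $\varpi b\in\mathcal R_{\le m}$, then $b\in\mathcal R_{\le m}$.

There is a section $[\cdot]\colon\mathcal P\to\mathcal R$. In residue characteristic zero it is the inclusion. In residue characteristic $p$ it is
$$[\beta]=\lim_{r\to\infty}\big(\text{a lift of }\beta^{1/p^r}\big)^{p^r}.$$
If $\beta$ has weight at most $m$, the lifts can be chosen of weight at most $m/p^r$. So in both cases $[\beta]\in\mathcal R_{\le m}$.

Evaluation at $X_{ij}=[x_{ij}]$, with the compatible Teichmüller roots in residue characteristic $p$, is a continuous homomorphism $\mathcal R\to O$. It sends $[\beta]$ to $[\beta(x)]$.

Define recursively
$$r_0=b_0,\qquad\beta_m=r_m\bmod\varpi,\qquad r_{m+1}=b_{m+1}+\frac{r_m-[\beta_m]}\varpi .$$
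By induction, $r_m\in\mathcal R_{\le m}$ and $r_{m+1}-b_{m+1}\in\mathcal R_{\le m}$. This proves the assertion on weights. The recursion also gives
$$\sum_{j\le m}b_j\varpi^j=\sum_{j<m}[\beta_j]\varpi^j+r_m\varpi^m.$$
Let $m\to\infty$ and evaluate. ∎

### 5.2. Proof of Proposition 7

We may assume $n\ge1$. Choose a section of $\mathcal X$ through $V$. Choose formal coordinates $y$ centred at this section and $t$ centred at its image. Then $h$ is given by $H\in O[[y]]^g$ with $H(0)=0$. After linear changes of coordinates,
$$dH(0)=\operatorname{diag}(\varpi^{c_1},\dots,\varpi^{c_g}),\qquad\sum c_i=c.$$
The map $H$ is injective on $(\varpi O)^g$, because $h$ is an isomorphism on generic fibres.

Let $f\in O[[t]]$ be a local equation of $\mathcal D$. By hypothesis, $\varpi^n$ divides $f\circ H$. Put
$$\mathcal Z=\{x\in k^{g(n-1)}:f(t(x))\equiv0\bmod\varpi^n\}.$$

**Step 1: $\dim\mathcal Z\le n(g-\ell)$.**

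Apply Lemma 8 with $N=n$. Choose a power $Q$ of $p$ such that $\beta_0^Q,\dots,\beta_{n-1}^Q$ are ordinary polynomials; take $Q=1$ in residue characteristic zero. Then $\mathcal Z$ is the zero set of the ideal $I$ that they generate.

By Lemma 8, the ideal $\operatorname{in}(I)$ of highest-weight forms contains $\bar b_0^Q,\dots,\bar b_{n-1}^Q$. All weights are positive, so $k[X_{ij}]/I$ and its associated graded ring $k[X_{ij}]/\operatorname{in}(I)$ have the same dimension. Therefore
$$\dim\mathcal Z\le\dim\{\bar b_0=\dots=\bar b_{n-1}=0\}.$$
The set on the right is a fibre of $J_n(\mathcal D_k)\to\mathcal D_k$. By (4), its dimension is at most $n(g-\ell)$.

**Step 2: $\dim\mathcal Z\ge g(n-1)-c$.**

Take $N>\max(n,2c)$. In digit coordinates, reducing $H$ modulo $\varpi^N$ gives a map
$$H_N\colon k^{g(N-1)}\to k^{g(N-1)}.$$
By Lemma 8, its components lie in $\mathcal P$. After precomposing with a coordinatewise power of Frobenius if necessary, it is a morphism of affine spaces. This precomposition preserves the image and all coordinate subspaces.

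We bound the fibre over $0$. Suppose $y\in(\varpi O)^g$ and $H(y)\equiv0\bmod\varpi^N$. The matrix $\varpi^c\,dH(y)^{-1}$ is integral. Multiplying the equation $H(y+\varpi^{N-c}w)=0$ by $\varpi^{c-N}dH(y)^{-1}$ turns it into
$$w=w_0+\varpi^{N-2c}U(w),$$
where $w_0\in O^g$ and $U$ is a vector of integral power series converging on $O^g$. The right side is a contraction, so there is a solution $w\in O^g$. Injectivity of $H$ forces $y=-\varpi^{N-c}w$.

Since $2(N-c)\ge N$, it follows that $H_i(y)\equiv\varpi^{c_i}y_i\bmod\varpi^N$. Hence $y_i\equiv0\bmod\varpi^{N-c_i}$. Thus the nonempty fibre $H_N^{-1}(0)$ lies in a coordinate subspace of dimension $\sum c_i=c$.

By the theorem on fibre dimensions, the closure of the image of $H_N$ has dimension at least $g(N-1)-c$. This image lies in $\mathcal Z\times k^{g(N-n)}$, because $\varpi^n$ divides $f\circ H$. Step 2 follows.

**Step 3.** Steps 1 and 2 give
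$$\ell n\le c+g.$$
Apply this inequality after base change to $O[\varpi^{1/r}]$. The special fibres are unchanged, while $(n,c)$ becomes $(rn,rc)$. So $\ell n\le c+g/r$ for every $r\ge1$. Letting $r\to\infty$ proves the proposition. ∎

## 6. Proof of Theorem 1(b), and applications

**Lemma 9.** *The divisor $D$ has level at most $d(L)$.*

*Proof.* Work over $\bar F$ and put $d=d(L)$. We use two facts valid in every characteristic [Mum, §§20, 23]:

* every symmetric homomorphism from an abelian variety to its dual comes from a line bundle;
* every polarization is the pullback of a principal polarization under an isogeny.

Since $d$ kills $\ker\varphi_L$, the map $\eta=d\varphi_L^{-1}\colon A^t\to A$ is a symmetric isogeny. Write $\eta=\varphi_N$. Comparing the associated homomorphisms gives the numerical equivalences
$$\varphi_L^*N\equiv dL,\qquad\eta^*L\equiv dN .$$
The first shows that $N$ is ample. Choose an isogeny $\beta\colon A^t\to A_1$ and a principal polarization $\Theta$ on $A_1$ with $N\equiv\beta^*\Theta$.

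Put $\alpha=\beta^t\varphi_\Theta\colon A_1\to A$. Then $\alpha\beta=\eta$, so $\beta^*\alpha^*L\equiv\beta^*(d\Theta)$. Hence $\alpha^*L\equiv d\Theta$. ∎

**Proof of Theorem 1(b).** Nonnegativity follows from (2). Let $D$ have level at most $\mu$. Choose a complete discrete valuation ring $O\supset R'$ with uniformizer $\varpi$ and residue field $\bar k$; it exists by EGA $0_{\rm III}$, 10.3.1.

We apply Proposition 7 to $h_O\colon\mathcal N_O\to\mathcal N'_O$ and $\mathcal D=\overline D'_O$. Both schemes are smooth, and their relative canonical bundles are generated by invariant forms. So the Jacobian determinant of $h_O$ is locally a unit times $\det\operatorname{Lie}h$, that is, a unit times $\varpi^{e\,c(A)}$. By Theorem 2 over $F'$, we may take $\ell=1/\mu$.

Proposition 7 and (2) give $n_V\le\mu\,e\,c(A)$. Thus $\delta_D(V)\le\mu\,c(A)$. By Lemma 9, we may take $\mu=d(L)$. ∎

This completes the proof of Theorem 1.

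### 6.1. Tate's formula in all dimensions

Suppose that $L$ is principal. Let $\|\Psi\|$ be the normalized tropical Riemann theta function, which is half the squared distance to $0$ on the flat torus $\Sigma$. By [dJS, Theorem B] over $F'$, the function $\theta_s(\nu)-\|\Psi\|(\nu+\kappa)$ is constant, where $\kappa$ is the tropical theta characteristic.

The normalized local height of [dJS, §7] is $\lambda'_D=\lambda_s-\int_\Sigma\theta_s$, where we integrate against the Haar probability measure. Parts (a) and (b) of Theorem 1 give the following.

**Corollary 10.** *For a principal polarization, any reduction type, and all $x\in A(F)\setminus|D|$,*
$$0\le\lambda'_D(x)-\mathbf i(x,D)-\|\Psi\|(\tau x+\kappa)+\int_\Sigma\|\Psi\|\le c(A).$$

By (3), the upper bound is attained on the identity component of every product of elliptic curves with its product polarization. For $g=1$, this equality is Tate's formula $\lambda'_{(O)}=\mathbf i(\,\cdot\,,(O))+\frac1{12}v(\Delta_{\min})$ on the identity component.

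### 6.2. The global formula

Let $A,L,s$ be defined over a number field $K$. With the usual local weights $\log Nv$ of [dJS, §9], put
$$h^{\rm trop}_s(x)=\frac1{[K:\mathbb Q]}\Big(\sum_{v\mid\infty}\lambda_{s,v}(x)\log Nv+\sum_{v\nmid\infty}\big(\mathbf i_v(x,D)+\theta_{s,v}(\tau_vx)\big)\log Nv\Big).$$
If $A$ has split semi-abelian reduction everywhere, then [dJS, Theorem 9.1] says that this equals the Néron–Tate height $\hat h_L(x)$. Let $h_{\rm Fal}(A/K)$ and $h_{\rm Fal}^{\rm st}(A)$ be the Faltings height over $K$ and the stable Faltings height, both normalized by the degree.

**Corollary 11.** *For every abelian variety $A/K$ and every $x\in A(K)\setminus|D|$,*
$$0\le\hat h_L(x)-h_s^{\rm trop}(x)\le d(L)\big(h_{\rm Fal}(A/K)-h_{\rm Fal}^{\rm st}(A)\big).$$

*Proof.* The height $\hat h_L(x)$ is the weighted sum of the $\lambda_{s,v}(x)$. By Theorem 1(a), the middle expression therefore equals
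$$\frac1{[K:\mathbb Q]}\sum_{v\nmid\infty}\delta_{D,v}(\mathrm{sp}_v\,x)\log Nv.$$

Over a finite extension where $A$ is semistable, $h^*$ is an inclusion of Hodge bundles that is an isometry at infinity. Taking arithmetic degrees gives
$$h_{\rm Fal}(A/K)-h_{\rm Fal}^{\rm st}(A)=\frac1{[K:\mathbb Q]}\sum_{v\nmid\infty}c(A_{K_v})\log Nv.$$
Now apply Theorem 1(b) at each finite place. ∎

## References

* [Al] V. Alexeev, *Log canonical singularities and complete moduli of stable pairs*, preprint, 1996.
* [BL] S. Bosch, W. Lütkebohmert, *Degenerating abelian varieties*, Topology 30 (1991).
* [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
* [Ch] C.-L. Chai, *Néron models for semiabelian varieties: congruence and change of base field*, Asian J. Math. 4 (2000).
* [dJS] R. de Jong, F. Shokrieh, *Canonical local heights and Berkovich skeleta*, arXiv, 2024.
* [Ed] B. Edixhoven, *Néron models and tame ramification*, Compositio Math. 81 (1992).
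* [EL] L. Ein, R. Lazarsfeld, *Singularities of theta divisors and the birational geometry of irregular varieties*, J. Amer. Math. Soc. 10 (1997).
* [FRSS] T. Foster, J. Rabinoff, F. Shokrieh, A. Soto, *Non-Archimedean and tropical theta functions*, Math. Ann. 372 (2018).
* [Ha] C. Hacon, *Singularities of pluri-theta divisors in char $p>0$*, arXiv, 2011.
* [HW] N. Hara, K.-i. Watanabe, *F-regular and F-pure rings vs. log terminal and log canonical singularities*, J. Algebraic Geom. 11 (2002).
* [Ko] J. Kollár, *Shafarevich Maps and Automorphic Forms*, Princeton, 1995.
* [MB] L. Moret-Bailly, *Pinceaux de variétés abéliennes*, Astérisque 129 (1985).
* [MS] J. S. Müller, M. Stoll, *Canonical heights on genus-2 Jacobians*, Algebra Number Theory 10 (2016).
* [Muk] S. Mukai, *Semi-homogeneous vector bundles on an abelian variety*, J. Math. Kyoto Univ. 18 (1978).
* [Mum] D. Mumford, *Abelian Varieties*, Oxford, 1970.
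* [Mus] M. Mustață, *Singularities of pairs via jet schemes*, J. Amer. Math. Soc. 15 (2002).
* [Ne] A. Néron, *Quasi-fonctions et hauteurs sur les variétés abéliennes*, Ann. of Math. 82 (1965).
* [Si] J. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Springer, 1994.
* [Zh] Z. Zhu, *Log canonical thresholds in positive characteristic*, Math. Z. 287 (2017).
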